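\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rebr}{\operatorname{rebr}}
\newcommand{\imbr}{\operatorname{imbr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Real morsifications via the real part of the link}
\author{Claude}
\date{Autonomous unpublished manuscript}

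\begin{document}

\begin{abstract}
Real morsifications exist for all reduced real plane curve singularities,
by a recent theorem of Portilla Cuadrado. We give a short proof of this
theorem. After a generic real change of coordinates, the morsification is
a single product over the Puiseux roots of the germ, and its divide is
drawn by projecting the link of the singularity to the real plane. The
proof uses no blowups and no induction, and the same formula serves for
real branches and for conjugate pairs, whatever their tangents.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

\subsection*{The real morsification problem}

Consider a reduced plane curve germ $(C,0)$ given by a real equation. A
real morsification is a real deformation of the equation that splits its
critical point into real nondegenerate ones, with the saddles on the zero
level and the extrema off it. The saddles are then hyperbolic nodes of the
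deformed curve, that is, transverse crossings of two real arcs. Their
number is determined by the delta invariant $\delta(C,0)$ and by the
number $\imbr(C,0)$ of pairs of nonreal branches exchanged by conjugation.
The purpose of this paper is to give a direct proof of the following
result of Portilla Cuadrado \cite[Theorem A]{PC}.

\begin{maintheorem}
Let $(C,0)$ be a reduced real plane curve germ. In any sufficiently small
Milnor ball, $(C,0)$ has a real nodal deformation $(C_s)$ which is a real
morsification. For all small $s>0$, the singular set of $C_s$ consists of
\[
  \delta(C,0)-\imbr(C,0)
\]
real hyperbolic nodes, and the real points of the deformed curve form a
divide in the closed real Milnor disk.
\end{maintheorem}

The germ that is deformed is the given one, with its given real structure.
No condition is imposed on its branches.

\subsection*{Historical account}

The case in which all branches are real goes back to A'Campo \cite{AC} and
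Gusein-Zade \cite{GZ}. The first worked with an embedded resolution,
alternating translations and contractions, and the second with Chebyshev
polynomials. Leviant and Shustin \cite[Theorem 1]{LS} allowed nonreal
branches, subject to a smoothness or Newton nondegeneracy condition along
the nonreal tangent lines met during the resolution. The general statement
was conjectured by them and by Fomin, Pylyavskyy, Shustin and Thurston
\cite{FPST}.

The conjecture was proved in \cite{PC}, and we know of no other proof.
That paper introduces the \emph{trace map}
\[
  (u,v)\longmapsto\gamma(u)+\overline\gamma(v),\qquad uv=s,
\]
where $\gamma$ parametrizes a branch and $\overline\gamma$ its conjugate,
and observes that for a real branch it reduces to the construction of
Gusein-Zade. For conjugate branches with distinct tangents, the double
points of the trace map are located there by asymptotic analysis. An
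example shows that a self-tangency can appear when the tangents agree.
The general germ is handled by inserting the resulting circles, at
successively smaller scales, into A'Campo's descent along a resolution,
and an equation is recovered at the end from the proper mapping theorem.

We owe the trace map to \cite{PC}: our deformation is the union of the
images of the trace maps of all branches, taken in one coordinate system
and with matching parameters. No result of \cite{PC} is used, nor is the
case of real branches assumed. What we add is that this union has only
real singular points for \emph{every} germ, and that it is nodal in
generic coordinates. This makes the resolution, the descent and the
asymptotic analysis unnecessary.

Three other ideas are borrowed. The comparison of moduli in
Lemma~\ref{lem:zeros} is the classical argument behind the
Hermite--Biehler theorem \cite[Chapter VII]{Levin}. The count of critical
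points that ends the proof is the usual one for divides; see \cite{AC} and
\cite[Section 1]{LS}. Finally, plotting the real parts of Puiseux series
over a circle is the standard way to draw a Stokes diagram or the braid of
a singularity; see for instance \cite[Section 4]{Hiroe}. On the
topological level, the passage between divides and symmetric braids or
links is due to Couture and Perron \cite{CP} and to Couture
\cite{Couture}.

\subsection*{The product formula and a sketch of the proof}

Let $f$ be a real Weierstrass polynomial for $C$, with Puiseux
factorization $f(t^N,y)=\prod_j(y-\varphi_j(t))$. We define the
deformation $F(x,y,s)$ by
\[
  F(u^N+v^N,\,y,\,uv)
  =\prod_j\bigl(y-\varphi_j(u)-\overline\varphi_j(v)\bigr).
\]
This makes sense because the right side is invariant under a dihedral
group whose basic invariants are $u^N+v^N$ and $uv$.

Suppose that $s=uv$ is small and positive. At a singular point of the
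deformed curve two factors vanish, so that $|\psi(u)|=|\psi(\overline v)|$
for some difference $\psi=\varphi_j-\varphi_k$. The points $u$ and
$\overline v$ lie on the same ray from the origin, and $|\psi|$ is
strictly increasing along rays. Hence $v=\overline u$, and the singular
point is real. The locus $v=\overline u$ gives the image of the link
$C\cap\{|x|=s^{N/2}\}$ under $(x,y)\mapsto(2\Re x,2\Re y)$. If no three
roots have the same real part, its singular points are hyperbolic nodes,
and their number is read off from the order of the discriminant of $f$. A
generic substitution $y\mapsto y+xg(x,y)$ guarantees this hypothesis.

\subsection*{Organization of the paper}

Section~\ref{sec:conventions} contains the definitions and the classical
facts that we quote. In Section~\ref{sec:formula} we construct $F$ and
prove the key lemma. Section~\ref{sec:generic} counts the nodes under the
hypothesis on real parts. Section~\ref{sec:all} removes the hypothesis
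and proves Theorem~A. Section~\ref{sec:examples}, which the proof does not
need, applies the formula to two germs considered in \cite{PC}.

\section{Conventions and notation}
\label{sec:conventions}

Throughout, $(C,0)\subset(\C^2,0)$ is defined by a reduced germ
$f\in\R\{x,y\}$. We write $\mu$ for its Milnor number, $\delta$ for its
delta invariant, $\rebr$ for the number of its real branches and $\imbr$
for the number of its conjugate pairs of nonreal branches. For a power
series or polynomial $\psi$, we denote by $\overline\psi$ the one with
conjugate coefficients.

A \textbf{Milnor ball} is an open ball $\B$ centered at $0$ such that
$C\setminus\{0\}$ is smooth in $\overline\B$ and transverse to all the
concentric spheres in $\overline\B$. The \textbf{closed real Milnor disk}
is $\overline\B_\R=\overline\B\cap\R^2$. A singular point of a plane curve
is a \textbf{node} if the Hessian determinant of the equation does not
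vanish there. A real node of a real equation is \textbf{hyperbolic} if
this determinant is negative.

\begin{definition}
A \textbf{real deformation} of $f$ is a series $F\in\R\{x,y,s\}$,
holomorphic near $\overline\B\times\{0\}$, with $F(x,y,0)=f(x,y)$. Put
$F_s=F(\cdot,\cdot,s)$ and $C_s=\{F_s=0\}\cap\B$. The deformation is
\textbf{real nodal} if, for all small complex $s\ne0$, the curve
$\{F_s=0\}$ is smooth along $\partial\B$ and transverse to it, and the
singular points of $C_s$ are nodes whose number does not depend on $s$.
\end{definition}

\begin{definition}
A real nodal deformation is a \textbf{real morsification} if, for all
small $s>0$, the critical points of $F_s$ in $\B$ are real and
nondegenerate, and such a point lies on $C_s$ if and only if it is a
saddle of $F_s|_{\R^2}$.
\end{definition}

\begin{definition}
A \textbf{divide} in a closed disk is the image of an immersion of a
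compact one-dimensional manifold which meets the boundary circle exactly
at its endpoints, transversely, and whose only multiple points are
interior transverse double points.
\end{definition}

A nonreal branch has no real point near $0$ other than $0$, since such a
point also lies on the conjugate branch. A real branch has an injective
parametrization with real coefficients, and its real points correspond to
the real values of the parameter. Thus the real locus of $C$ consists of
$2\rebr$ \textbf{half-branches}. Each of them meets every small circle
around $0$ once and transversely.

\subsection*{Puiseux roots}

After a real linear change of coordinates and division by a real unit, $f$
becomes a Weierstrass polynomial in $\R\{x\}[y]$ of some degree $n\ge1$.
By the Newton--Puiseux theorem \cite[Chapter 2]{Wall}, there is an integer
$N\ge1$ such that
\begin{equation}\label{eq:puiseux}
  f(t^N,y)=\prod_{j=1}^n\bigl(y-\varphi_j(t)\bigr),
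  \qquad \varphi_j\in t\,\C\{t\}.
\end{equation}
The \textbf{Puiseux roots} $\varphi_j$ are distinct because $f$ is
reduced. They are permuted by $\varphi(t)\mapsto\varphi(\zeta t)$ whenever
$\zeta^N=1$, and by $\varphi\mapsto\overline\varphi$, since these
operations preserve the left side of \eqref{eq:puiseux}.

We quote two classical formulas. The first is Milnor's
\cite[Theorem 10.5]{Milnor}:
\begin{equation}\label{eq:milnor}
  \mu=2\delta-(\rebr+2\imbr)+1.
\end{equation}
The second is Teissier's \cite[Chapter II, Proposition 1.2]{Teissier}: the
intersection multiplicity of $f$ and $\partial_yf$ at $0$ is $\mu+n-1$.
This multiplicity is the order in $x$ of the discriminant of $f$, so
\begin{equation}\label{eq:teissier}
  2\sum_{j<k}\ord_t(\varphi_j-\varphi_k)=N(\mu+n-1).
\end{equation}

\section{The product formula}
\label{sec:formula}

In this section and the next, $f$ is a reduced real Weierstrass polynomial
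factored as in \eqref{eq:puiseux}.

\subsection*{Dihedral symmetry}

Set $q(u,v)=(u^N+v^N,uv)$. The image under $q$ of a neighborhood of the
origin is a neighborhood of the origin. Indeed, given $(x,s)\ne(0,0)$,
choose $u$ so that $u^N$ is a nonzero root of $Z^2-xZ+s^N$, and put
$v=s/u$. Then $v^N$ is the other root, so $q(u,v)=(x,s)$, and both roots
tend to $0$ with $(x,s)$.

\begin{proposition}\label{prop:formula}
There is a polynomial $F\in\R\{x,s\}[y]$ such that
\begin{equation}\label{eq:formula}
  F(u^N+v^N,\,y,\,uv)
  =\prod_{j=1}^n\bigl(y-\varphi_j(u)-\overline\varphi_j(v)\bigr).
\end{equation}
It satisfies $F(x,y,0)=f(x,y)$.
\end{proposition}

\begin{proof}
Let $\zeta^N=1$. If $\varphi_j(\zeta t)=\varphi_k(t)$, then
$\overline\varphi_j(\zeta^{-1}t)=\overline\varphi_k(t)$. So the
substitution $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$ permutes the factors of
the product. Exchanging $u$ and $v$ also permutes them, and so does
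conjugating all coefficients: each of these operations turns the factor of
$\varphi_j$ into the factor of $\overline\varphi_j$.

Let $\sum c_{ab}u^av^b$ be the coefficient of a power of $y$ in the
product. We have shown that $c_{ab}=c_{ba}\in\R$, and that $c_{ab}=0$
unless $N$ divides $a-b$. The coefficient is therefore a series, uniformly
convergent on a small bidisk, of real multiples of $(uv)^b$ and
$(uv)^b(u^{mN}+v^{mN})$. Each term has the form $P\circ q$ with
$P\in\R[x,s]$, because $Z^m+W^m$ is a real polynomial in $Z+W$ and $ZW$.
The series of these polynomials $P$ converges uniformly on the image of
the bidisk, which is a neighborhood of $0$. Its sum lies in $\R\{x,s\}$
and is the required coefficient of $F$.

Setting $v=0$ in \eqref{eq:formula} gives $F(u^N,y,0)=f(u^N,y)$.
\end{proof}

\subsection*{The fibers over positive parameters}

If $\psi$ is a difference $\varphi_j-\varphi_k$ with $j\ne k$, then
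$t\psi'(t)/\psi(t)$ tends to $\ord_t\psi\ge1$ as $t\to0$. Fix $\rho>0$ so
small that \eqref{eq:formula} is an identity of holomorphic functions for
$|u|,|v|<\rho$, and that all these differences satisfy
\begin{equation}\label{eq:starlike}
  \psi(t)\ne0
  \quad\text{and}\quad
  \Re\frac{t\psi'(t)}{\psi(t)}>0
  \qquad\text{for }0<|t|<\rho.
\end{equation}
Fix also $\epsilon>0$ such that $\{|x|,|s|<\epsilon\}$ is contained in
$q(\{|u|,|v|<\rho\})$.

Let $s=r^2<\epsilon$ with $0<r<\rho$. We parametrize the annulus $uv=s$ by
$u=re^{i\theta}$ and $v=re^{-i\theta}$, where $\theta$ is a \emph{complex}
variable in the cylinder
\[
  S_r=\{\theta\in\C/2\pi\Z:\ |\Im\theta|<\log(\rho/r)\}.
\]
Every $x$ with $|x|<\epsilon$ equals $X(\theta):=2r^N\cos N\theta$ for
some $\theta\in S_r$, and \eqref{eq:formula} becomes
\begin{equation}\label{eq:cylinder}
  F_s\bigl(X(\theta),y\bigr)=\prod_{j=1}^n\bigl(y-Y_j(\theta)\bigr),
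  \qquad
  Y_j(\theta)=\varphi_j(re^{i\theta})+\overline\varphi_j(re^{-i\theta}).
\end{equation}
For real $\theta$ we have $Y_j(\theta)=2\Re\varphi_j(re^{i\theta})$.

\begin{lemma}\label{lem:zeros}
For $j\ne k$, the function $Y_j-Y_k$ has exactly
$2\ord_t(\varphi_j-\varphi_k)$ zeros in $S_r$. All of them are real and
simple.
\end{lemma}

\begin{proof}
Put $\psi=\varphi_j-\varphi_k$. In polar coordinates $t=Re^{i\alpha}$, we
have
\[
  R\,\frac{\partial}{\partial R}\log|\psi|
  =\frac{\partial}{\partial\alpha}\arg\psi
  =\Re\frac{t\psi'(t)}{\psi(t)},
\]
and this is positive by \eqref{eq:starlike}. For $\theta=\alpha+i\beta$,
\[
  Y_j(\theta)-Y_k(\theta)
  =\psi(re^{-\beta}e^{i\alpha})+\overline{\psi(re^{\beta}e^{i\alpha})}.
\]
Since $|\psi|$ is strictly increasing along rays, the two terms have
different moduli unless $\beta=0$. So every zero is real. For $\beta=0$
the sum is $2|\psi|\cos(\arg\psi)$, evaluated at $re^{i\alpha}$. As
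$\alpha$ goes once around the circle, $\arg\psi$ increases by
$2\pi\ord_t\psi$ with positive derivative. Hence the cosine has
$2\ord_t\psi$ zeros, and they are simple.
\end{proof}

\section{The case of roots in general position}
\label{sec:generic}

\begin{definition}\label{def:general}
The Puiseux roots are \textbf{in general position} if, for all small
$t\ne0$, no three of the $n$ numbers
$\Re\varphi_1(t),\ldots,\Re\varphi_n(t)$ are equal.
\end{definition}

\begin{theorem}\label{thm:nodes}
Suppose that the Puiseux roots are in general position, and let $F$ be
given by \eqref{eq:formula}. For all small $s>0$, the curve
$\{F_s=0,\ |x|<\epsilon\}$ has exactly
\[
  d=\frac{\mu+\rebr-1}{2}=\delta-\imbr
\]
singular points. They are real hyperbolic nodes, and they tend to the
origin as $s\to0$.
\end{theorem}

\begin{proof}
Let $s=r^2$ with $r>0$ small. Call $(\theta,y)\in S_r\times\C$ a
\emph{crossing} if $y=Y_j(\theta)=Y_k(\theta)$ for some $j\ne k$. At a
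singular point $(x,y)$ of the curve, $y$ is a multiple root of
$F_s(x,\cdot)$. By \eqref{eq:cylinder}, every singular point is therefore
the image of a crossing under the map
$\Pi(\theta,y)=(X(\theta),y)$.

By Lemma~\ref{lem:zeros}, at a crossing $\theta$ is real, and hence so is
$y=2\Re\varphi_j(re^{i\theta})$. In particular the images of the crossings
tend to the origin with $r$. By general position the pair $\{j,k\}$ is
determined by the crossing. Lemma~\ref{lem:zeros} and \eqref{eq:teissier}
then show that there are
\begin{equation}\label{eq:all-crossings}
  N(\mu+n-1)
\end{equation}
crossings. Near each of them, $F_s\circ\Pi$ is a real unit times
$(y-Y_j(\theta))(y-Y_k(\theta))$, and the two real graphs have different
slopes. So $F_s\circ\Pi$ has a nondegenerate saddle at every crossing. We
distinguish two kinds of crossings.

\smallskip
\noindent\emph{Crossings with $\sin N\theta\ne0$.}
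Here $\Pi$ is a real local biholomorphism, so the image is a real
hyperbolic node. This node has exactly $2N$ preimages under $\Pi$, and by
\eqref{eq:cylinder} all of them are crossings of this kind.

\smallskip
\noindent\emph{Crossings with $\sin N\theta=0$.}
Here $X'(\theta)=0$, so the Hessian matrix of $F_s\circ\Pi$ is diagonal,
with entries $X''(\theta)\,\partial_xF_s$ and $\partial_y^2F_s$. It is
nondegenerate, so $\partial_xF_s\ne0$. The image is a smooth point of the
curve.

To count these crossings, put $t=re^{i\theta}$. Among the $2N$ zeros of
$\sin N\theta$, half give $t^N=r^N$ and half give $t^N=-r^N$. The numbers
$\varphi_j(t)$ are then the $n$ distinct roots of the real polynomial
$f(\pm r^N,y)$. If two of them have the same real part, then one of the
two is nonreal, and by general position its conjugate must be the other.
So the crossings over $\theta$ correspond to the conjugate pairs of
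nonreal roots. Let $n_\pm$ be the number of real roots of $f(\pm r^N,y)$.
Each half-branch of $C$ meets $\{|x|=r^N\}$ once, so $n_++n_-=2\rebr$.
The number of crossings of the second kind is thus
\begin{equation}\label{eq:fold-crossings}
  N\,\frac{n-n_+}{2}+N\,\frac{n-n_-}{2}=N(n-\rebr).
\end{equation}

\smallskip
\noindent\emph{The number of nodes.}
Subtracting \eqref{eq:fold-crossings} from \eqref{eq:all-crossings} and
dividing by $2N$, we find $(\mu+\rebr-1)/2$ nodes. By \eqref{eq:milnor},
this number is $\delta-\imbr$.
\end{proof}

\begin{remark}
The proof also describes the real curve. Over the interval
$[-2r^N,2r^N]$ it is the image of the link $C\cap\{|x|=r^N\}$ under
$(x,y)\mapsto(2\Re x,2\Re y)$. Outside this interval $F_s(x,\cdot)$ has
only simple roots, so the curve continues as a union of disjoint graphs.
Vertical tangents occur only at smooth points over the two ends of the
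interval. Divides of this shape are called scannable in
\cite[Section 11]{FPST}.
\end{remark}

\begin{example}
General position is automatic when $n\le2$. For $f=y^2+x^2$ we take $N=1$
and the roots $\pm it$, and obtain the circle
\[
  F=y^2+(u-v)^2=y^2+x^2-4s.
\]
For $f=y^2-x^3$ we take $N=2$ and the roots $\pm t^3$, and obtain the
nodal cubic
\[
  F=y^2-(u^3+v^3)^2=y^2-(x-s)^2(x+2s).
\]
\end{example}

\section{Construction for all real germs}
\label{sec:all}

\subsection*{A generic change of coordinates}

Let $f$ be as in \eqref{eq:puiseux}, and let $V$ be the vector space of
polynomials $g\in\R[x,y]$ of degree at most $5$. For any $g\in V$, the map
\[
  \Phi_g(x,y)=\bigl(x,\;y+xg(x,y)\bigr)
\]
is a real local biholomorphism at $0$ and is the identity on $\{x=0\}$.
Hence $\Phi_g(C)$ is defined by a reduced real Weierstrass polynomial of
degree $n$. Its Puiseux roots are the $n$ distinct series
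\[
  \varphi^g_j(t)=\varphi_j(t)+t^Ng\bigl(t^N,\varphi_j(t)\bigr).
\]

\begin{lemma}\label{lem:generic}
For almost every $g\in V$, the roots $\varphi_j^g$ are in general
position.
\end{lemma}

\begin{proof}
\noindent\emph{Interpolation.}
Take at most three distinct points $p_\nu\in\C^2$ with $x(p_\nu)\ne0$, no
two of them conjugate, and real numbers $c_\nu$. We claim that some
$g\in V$ satisfies $(xg)(p_\nu)=c_\nu$ for all $\nu$. The sets
$\{p_\nu,\overline p_\nu\}$ are disjoint and contain at most six points in
all. Lagrange interpolation with products of at most five affine functions
gives a complex polynomial $h$ of degree at most $5$ such that $xh=c_\nu$
on $\{p_\nu,\overline p_\nu\}$. Then $g=(h+\overline h)/2$ proves the
claim.

\smallskip
\noindent\emph{One circle.}
Fix $0<r<\rho$ and distinct indices $j,k,l$. We show that the set of
$g\in V$ for which
\begin{equation}\label{eq:triple}
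  \Re(\varphi^g_j-\varphi^g_k)(t)=\Re(\varphi^g_j-\varphi^g_l)(t)=0
\end{equation}
has a solution with $|t|=r$ has measure zero. By \eqref{eq:starlike}, the
three points $(t^N,\varphi_\nu(t))$, $\nu=j,k,l$, are distinct.

Let $T$ be the open part of the circle where $t^N\notin\R$. For $t\in T$
no two of the three points are conjugate. By the claim, the two real parts
in \eqref{eq:triple} define a surjective affine map $V\to\R^2$ for each
$t\in T$, and hence a submersion $T\times V\to\R^2$. Its zero set is a
manifold of dimension $\dim V-1$, whose projection to $V$ has measure
zero. For each of the $2N$ remaining values of $t$, some two of the three
points are not conjugate. By the claim, equality of the corresponding real
parts confines $g$ to an affine hyperplane of $V$.

\smallskip
\noindent\emph{All small circles.}
Choose a sequence of radii tending to $0$. For almost every $g$, and for
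all distinct $j,k,l$, the system \eqref{eq:triple} has no solution on any
of these countably many circles. Fix such a $g$ and such indices. In a
suitable holomorphic coordinate $w$ at $t=0$ we have
$\varphi_j^g-\varphi_k^g=w^m$ with $m\ge1$, so the first real part in
\eqref{eq:triple} vanishes exactly on $2m$ rays of the $w$-plane. On each
ray the second real part is a convergent power series in $|w|$. It is not
identically zero, because the ray meets all sufficiently small circles of
the sequence. So it does not vanish for small $w\ne0$.
\end{proof}

\subsection*{The morsification}

\begin{proof}[Proof of Theorem A]
\noindent\emph{Setup.}
Let $f\in\R\{x,y\}$ be any reduced equation of $(C,0)$. By Weierstrass
preparation and Lemma~\ref{lem:generic}, we can write
$f=U\cdot(\widetilde f\circ\Phi)$, where $U$ is a real unit, $\Phi$ is a
real local biholomorphism of $(\C^2,0)$, and $\widetilde f$ is a reduced
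real Weierstrass polynomial with roots in general position. Let
$\widetilde F$ and $\epsilon$ be attached to $\widetilde f$ as in
Section~\ref{sec:formula}, and define
\[
  F(x,y,s)=U(x,y)\,\widetilde F\bigl(\Phi(x,y),s\bigr).
\]
Then $F\in\R\{x,y,s\}$ and $F_0=f$. Let $\B$ be any Milnor ball so small
that the following hold on a neighborhood of $\overline\B$: the function
$U$ is holomorphic and nowhere zero, $\Phi$ is an embedding into
$\{|x|<\epsilon\}$, the function $f$ has no critical point except possibly
$0$, and the real locus of $C$ meets $\partial\overline\B_\R$ transversely
in $2\rebr$ points.

Transversality is an open condition. So for small $s$ the curve
$\{F_s=0\}$ is smooth along $\partial\B$ and transverse to it, and for
small real $s$ its real locus meets $\partial\overline\B_\R$ transversely
in $2\rebr$ points. By Theorem~\ref{thm:nodes}, for small $s>0$ the
singular set of $C_s$ consists of $d=\delta-\imbr$ real hyperbolic nodes.
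Therefore
\[
  D_s=\{F_s=0\}\cap\overline\B_\R
\]
is a divide with $d$ double points and $2\rebr$ endpoints. It is not
empty, since it contains the points
$\Phi^{-1}(X(\theta),Y_1(\theta))$ with $\theta$ real.

\smallskip
\noindent\emph{Complex values of the parameter.}
The analytic set $\{F=\partial_xF=\partial_yF=0\}$ meets
$\overline\B\times\{0\}$ at most in the origin. So for small $s\ne0$ the
singular points of $C_s$ are the points over $s$ of finitely many curve
branches, disjoint away from the origin, each with an injective
parametrization $\tau\mapsto(x(\tau),y(\tau),\tau^m)$. Their number is the
sum of the exponents $m$, which does not depend on $s$. Along each branch
the Hessian determinant of $F_s$ is a holomorphic function of $\tau$. It
is nonzero when $\tau^m$ is small and positive, and hence for all small
$\tau\ne0$. Thus $F$ is a real nodal deformation.

\smallskip
\noindent\emph{The critical points.}
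Let $s>0$ be small. Apart from possible embedded circles, $D_s$ is a graph
with $d$ vertices of valence four and $2\rebr$ vertices of valence one.
Its Euler characteristic is
\[
  (d+2\rebr)-(2d+\rebr)=\rebr-d.
\]
As $D_s$ is not empty, its first Betti number is at least $d-\rebr+1$. So
$\R^2\setminus D_s$ has at least that many bounded components, all
contained in $\B$. The function $F_s$ vanishes on the boundary of each of
them and nowhere inside, so each contains a local extremum of
$F_s|_{\R^2}$ with nonzero value. Together with the $d$ nodes, this gives
at least
\[
  2d-\rebr+1=\mu
\]
distinct real critical points. But $F_s$ has exactly $\mu$ critical points
in $\B$ when they are counted with multiplicity, and a degenerate one has
multiplicity at least two \cite[Appendix B]{Milnor}. Hence there are no
other critical points, and all are nondegenerate. Those on the zero level
are saddles and the others are extrema. So $F$ is a real morsification.
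\end{proof}

\section{Two examples}
\label{sec:examples}

In practice a suitable $g$ can be found by hand. The real part of a
difference of two roots vanishes on finitely many arcs through $t=0$, and
their tangent directions depend only on the leading term of the
difference. General position can fail only along a direction shared by
all pairs in a triple of roots.

\begin{example}
The conjugate branches $(t^2,t^3\pm it^4)$ have a common tangent. They are
used in \cite[Section 5]{PC} to show that the trace map may have a
self-tangency. Here $N=2$, and the four roots are $\pm t^3\pm it^4$. All
four are purely imaginary when $t$ is, so the self-tangency reflects a
failure of general position.

Take $g=y^2$. Any three of the roots include two opposite ones and two
with the same cubic term. After the change of coordinates, the
corresponding differences are, up to sign,
\[
  2t^3(1\pm it)\qquad\text{and}\qquad 2it^4(1\pm2t^5).
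\]
The only directions that they share are $\arg t=\pm\pi/2$. In these
directions the real part of the first vanishes exactly on the imaginary
axis, where the real part of the second is $\pm4|t|^9$. So the new roots
are in general position. By \eqref{eq:teissier} we have $\mu=17$, and
\eqref{eq:formula} gives a real morsification with $8$ nodes.
\end{example}

\begin{example}
With $x$ and $y$ exchanged, the germ with seven branches of
\cite[Section 7]{PC} is defined by
\[
  (y^3-x^2)\bigl((y-x^3)^2+x^4\bigr)\bigl((y-2x^3)^2+x^4\bigr)
  \bigl((y-2x^2)^2+9x^4\bigr).
\]
Put $x=t^3$. The nine roots fall into three groups:
\[
  \{\omega t^2:\omega^3=1\},\qquad
  \{\pm ix^2+x^3,\ \pm ix^2+2x^3\},\qquad
  \{(2\pm3i)x^2\}.
\]
Take $g=y$, which multiplies every root by $1+x$, and write
$\alpha=\arg x$. The directions of a difference within one group satisfy
$\tan2\alpha\in\{0,\pm\sqrt3\}$. Between the first group and another they
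satisfy $\cos2\alpha=0$, and between the last two groups they satisfy
$\tan2\alpha\in\{\pm1,\pm\frac12\}$. These conditions exclude one another,
so three roots with the same real part would lie in a single group.

The roots of the first group form an equilateral triangle, and the last
group has only two roots. Among any three roots of the second group we
find the differences $2ix^2(1+x)$ and $x^3(1+x)$. If both were purely
imaginary, their ratio would be real and $x$ would be purely imaginary.
The real part of the first would then be $2ix^3\ne0$, a contradiction. So
the roots are in general position. The left side of \eqref{eq:teissier} is
$2(21\cdot2+13\cdot6+2\cdot9)=276$, which gives $\mu=84$. Since $\rebr=1$,
formula \eqref{eq:formula} gives a real morsification with $42$ nodes, in
agreement with the count in \cite{PC}.
\end{example}

\end{document}
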